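\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}
\title[Unique continuation in exterior domains]{Unique continuation for the Schr\"odinger equation in an exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger equation, unique continuation, controllability, non-trapping obstacles, convex multipliers}

\begin{abstract}
We characterize the geometries in which the Dirichlet Schr\"odinger equation with arbitrary bounded time-dependent potentials has the unique continuation property, stably under small $C^1$ perturbations of the geometry. The classical sufficient condition, the existence of a strictly convex multiplier, turns out to be necessary. When it fails, an arbitrarily small deformation of the boundary allows a smooth, real, time-periodic potential to confine a nonzero solution for all times. Outside a planar obstacle the condition is equivalent to non-trapping. This solves in dimension two a problem of Capistrano--Filho, Rosier and Zhang, and makes their controllability theorems around nontrivial trajectories of the cubic equation unconditional there. In every dimension $n\geq3$ we construct a non-trapping obstacle outside which a smooth real potential produces a compactly supported time-periodic solution, so that controls near infinity do not even give approximate controllability.
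\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $\Omega\subset\R^n$, $n\geq2$, be an open set with nonempty compact smooth boundary and outward unit normal $\nu$. Our main example is the exterior $\Omega=\R^n\setminus\Theta$ of a compact obstacle. In that case we assume that $\Omega$ is connected, and we fix an open ball $B_R\supset\Theta$ and a function $\varphi\in C^\infty(\R^n;[0,1])$ which vanishes exactly on $\overline{B_R}$ and equals $1$ for $|x|\geq R+1$. Consider the control system
\begin{equation}\label{nls}
iu_t+\Delta u+\lambda|u|^2u=\varphi h\quad\text{in }(0,T)\times\Omega,\qquad u=0\quad\text{on }(0,T)\times\partial\Omega,
\end{equation}
with $\lambda\in\R\setminus\{0\}$. Its controllability near an uncontrolled solution $w$ is governed by the equation
\begin{equation}\label{adj}
iv_t+\Delta v+V_1v+V_2\overline v=0\quad\text{in }(0,T)\times\Omega,\qquad v\in C([0,T];H^1_0(\Omega)),
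\end{equation}
with $V_1=2\lambda|w|^2$ and $V_2=-\lambda w^2$. Capistrano--Filho, Rosier and Zhang \cite{CRZ} proved local exact controllability around $w$ for non-trapping obstacles, under the following hypothesis:
\begin{equation}\tag{UCP$_w$}
\text{every solution of \eqref{adj} which vanishes for $|x|>R$ is zero.}
\end{equation}
They ask in \cite[Section 5, item (A)]{CRZ} whether this holds for every non-trapping obstacle. The potentials are in general not analytic in time, and the natural tool is a Carleman estimate, which treats all bounded potentials at once.

Accordingly, given a compact set $F\subset\R^n$ (the unobserved region), we say that $(\Omega,F)$ has property \textup{(UC)} if, for all $T>0$ and all $V_1,V_2\in L^\infty((0,T)\times\Omega)$, every solution of \eqref{adj} which vanishes for $x\notin F$ is zero.

\medskip
\noindent\textbf{Question $\mathcal A$:} \textit{If $\Theta$ is non-trapping, does $(\Omega,\overline{B_R})$ have property \textup{(UC)}?}
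\medskip

Carleman estimates require a convexity assumption on the geometry. This raises a more general question, which makes sense in bounded domains as well.

\medskip
\noindent\textbf{Question $\mathcal B$:} \textit{Which pairs $(\Omega,F)$ have property \textup{(UC)}? Is convexity needed, or is it an artifact of the method?}
\medskip

We answer Question $\mathcal A$ in every dimension, and Question $\mathcal B$ up to small perturbations of the geometry.

\subsection{Previous works}
Unique continuation with time-dependent potentials appears as an assumption, next to the geometric control condition, in the works of Dehman, G\'erard and Lebeau \cite{DGL} and of Laurent \cite{La} on compact manifolds. Both leave open the relation between the two assumptions. Unique continuation is known under convexity or weak convexity hypotheses \cite{Is,BP,MOR,La}. It holds without any geometric hypothesis for potentials of Gevrey class $2$ in time, by Filippas, Laurent and L\'eautaud \cite{FLL}. Loyola \cite{Lo} proved it under the geometric control condition for solutions of the nonlinear equation which are themselves stationary in the observation region. His result does not concern the linearization around a general trajectory.

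On the negative side, Lascar and Zuily \cite{LZ} constructed local counterexamples with smooth complex potentials; see also \cite{AB,Ta}. The closest result we know is due to Liao, L\"u and Zhang \cite{LLZ}. They show for the wave equation that a smooth, real, time-periodic potential can destroy observability under the geometric control condition, and they list the characterization of the good observation sets as an open problem.

Concerning the geometry, Morawetz, Ralston and Strauss \cite{MRS} found that planar non-trapping obstacles admit first order multipliers and that this may fail in dimension three; see also \cite{Mi}. The purely geometric parts of Theorems \ref{plane} and \ref{space} below are versions of these facts, which we prove in the form needed here.

\subsection{Main results}
We write $P:=i\partial_t+\Delta$ and use three notions.
\begin{itemize}
\item A \emph{convex multiplier} for $(\Omega,F)$ is a function $\psi\in C^\infty(\R^n;\R)$ such that
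\[
\nabla^2\psi>0\ \text{ on }F\cap\overline\Omega,\qquad \partial_\nu\psi<0\ \text{ on }F\cap\partial\Omega .
\]
For instance, $|x|^2$ is a convex multiplier outside an obstacle which is strictly star-shaped with respect to $0$.
\item A \emph{confined state} for $(\Omega,F)$ is a pair $u,V\in C^\infty(\R\times\overline\Omega)$ of functions which are $2\pi$-periodic in $t$ and vanish for $x\notin F$, such that $V$ is real, $u\not\equiv0$, and
\[
Pu+Vu=0\ \text{ in }\R\times\Omega,\qquad u=0\ \text{ on }\R\times\partial\Omega .
\]
By conservation of mass, $u(t)\neq0$ for all $t$. A confined state therefore violates \textup{(UC)} on every time interval.
\item An \emph{$\varepsilon$-perturbation} of $(\Omega,F)$ is a pair $(\Phi(\Omega),F_\varepsilon)$, where $\Phi$ is a smooth diffeomorphism of $\R^n$ with $\|\Phi-\mathrm{id}\|_{C^1}\leq\varepsilon$ and $F_\varepsilon$ is the closed $\varepsilon$-neighbourhood of $F$.
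\end{itemize}

\begin{theorem}[Convexity is necessary and sufficient]\label{main}
Let $\Omega\subset\R^n$, $n\geq2$, be open with nonempty compact smooth boundary, and let $F$ be compact. The following are equivalent.
\begin{itemize}
\item[(i)] The pair $(\Omega,F)$ has a convex multiplier.
\item[(ii)] For some $\varepsilon>0$, every $\varepsilon$-perturbation of $(\Omega,F)$ has property \textup{(UC)}.
\item[(iii)] For some $\varepsilon>0$, no $\varepsilon$-perturbation of $(\Omega,F)$ has a confined state.
\end{itemize}
\end{theorem}

An obstacle is non-trapping if no generalized ray, in the sense of \cite{MS}, remains bounded for all positive times. A \emph{double normal} is a nontrivial segment in $\overline\Omega$ which meets $\partial\Omega$ orthogonally at both ends.

\begin{theorem}[Dimension two]\label{plane}
For an obstacle $\Theta\subset\R^2$ the following are equivalent.
\begin{itemize}
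\item[(a)] $\Theta$ is non-trapping.
\item[(b)] There is no double normal.
\item[(c)] The pair $(\Omega,\overline{B_R})$ satisfies the conditions of Theorem \ref{main}.
\end{itemize}
In particular, outside a planar non-trapping obstacle \textup{(UCP$_w$)} holds for every bounded $w$.
\end{theorem}

Set $H^1_D:=H^1_0(\Omega)$ and $H^2_D:=H^2(\Omega)\cap H^1_0(\Omega)$.

\begin{corollary}[Control around trajectories]\label{control}
Let $\Theta\subset\R^2$ be non-trapping, let $T>0$ and $s\in\{1,2\}$, and let $w\in C([0,T];H^2_D\cap W^{2,\infty}(\Omega))$ solve \eqref{nls} with $h=0$. There is $\delta>0$ such that any two states in $H^s_D$, within distance $\delta$ of $w(0)$ and $w(T)$ respectively, are joined in time $T$ by a solution $u\in C([0,T];H^s_D)$ of \eqref{nls} with $h\in C([0,T];H^s_D)$.
\end{corollary}

In higher dimensions the answer to Question $\mathcal A$ is negative.

\begin{theorem}[Dimension three and higher]\label{space}
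For every $n\geq3$ there is a non-trapping obstacle $\Theta\subset\R^n$ such that $(\Omega,\conv\Theta)$ has a confined state $(u,V)$.
\end{theorem}

\begin{corollary}[Loss of controllability]\label{loss}
Let $\Theta$, $u$, $V$ be as in Theorem \ref{space}, and let $B_R\supset\Theta$ and $T>0$ be arbitrary.
\begin{itemize}
\item[(1)] The Dirichlet problem $Pz+Vz=\varphi h$ is not approximately controllable in $L^2(\Omega)$ in time $T$.
\item[(2)] With the real potential $U:=V-\lambda|u|^2$, the function $u$ solves $Pu+Uu+\lambda|u|^2u=0$. The linearization of this equation at $u$, with the control $\varphi h$, is not approximately controllable in $L^2(\Omega)$ in time $T$.
\end{itemize}
\end{corollary}

The potential in Theorem \ref{space} is not generated by a solution of \eqref{nls}. For $n\geq3$ and obstacles without a convex multiplier, we therefore do not decide whether \textup{(UCP$_w$)} holds for \emph{every} such solution. We can show that exceptions are rare.

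\begin{proposition}\label{generic}
Let $\Theta\subset\R^3$ be non-trapping and $w_0\in H^2_D$. Let $I\ni0$ be an open interval such that, for every $\alpha\in I$, \eqref{nls} with $h=0$ has a solution $w_\alpha\in C([0,T];H^2_D)$ with $w_\alpha(0)=\alpha w_0$. Then \textup{(UCP$_{w_\alpha}$)} holds for all $\alpha$ outside a discrete subset of $I$.
\end{proposition}

\subsection{Novelty and main ingredients}
The implication (i)$\Rightarrow$(ii) in Theorem \ref{main} is a standard Carleman argument. The new result is the converse, which rests on three ideas.

\begin{itemize}
\item[(1)] \emph{The obstruction is a web rather than a ray.} If there is no convex multiplier, we find a finite graph of segments, attached almost orthogonally to $\partial\Omega$, each vertex of which is pulled in all directions. The first step is a Hahn--Banach argument of the kind used in \cite{HL}. In the plane such a graph forces a trapped ray. In higher dimensions it does not.
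\item[(2)] \emph{A web can hold a solution.} A high potential barrier around each vertex confines a state up to an exponentially small error. We cancel this error by the mean value of a product: a standing wave along an edge, times a real potential oscillating at the same frequency. The new error is much smaller, and the operation is repeated. Cancelling errors by products of oscillations is borrowed from convex integration \cite{Na,DS}. As in \cite{LZ,AB}, waves of increasing frequency accumulate at the edge of the support, but we never divide by them.
\item[(3)] \emph{The potential stays real.} The standing waves are switched off only near the vertices, where the solution is close to $1$. The errors created there are removed at the end by one transport equation, whose solution is periodic because the construction is reversible in time.
\end{itemize}

\subsection{Organization of the paper}
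Section \ref{Sec2} contains the Carleman estimate. Webs are constructed in Section \ref{Sec3}. In Section \ref{Sec4} we build confined states and prove Theorem \ref{main}. Section \ref{Sec5} treats non-trapping obstacles and the applications to control. Open problems are listed in Section \ref{Sec6}.

\section{A Carleman estimate}\label{Sec2}
The following result is essentially known \cite{Is,BP}. We include its short proof.

\begin{proposition}\label{carleman}
If $(\Omega,F)$ has a convex multiplier $\psi$, then it has property \textup{(UC)}.
\end{proposition}

\begin{proof}
Fix $t_0\in(0,T)$ and $M>0$, and let $\Psi:=\psi(x)-M(t-t_0)^2$. Let $z\in C_0^\infty(\R;H^2\cap H^1_0(\Omega))$ vanish for $x\notin F$, and put $\zeta:=e^{\tau\Psi}z$. Then $e^{\tau\Psi}Pz=S\zeta+A\zeta$, where
\[
S=i\partial_t+\Delta+\tau^2|\nabla\psi|^2,\qquad A=-\tau(2\nabla\psi\cdot\nabla+\Delta\psi+i\Psi_t).
\]
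Integration by parts in $\R\times\Omega$ gives
\begin{align*}
2\operatorname{Re}(S\zeta,A\zeta)={}&\iint 4\tau\,\nabla^2\psi(\nabla\zeta,\nabla\overline\zeta)+4\tau^3\,\nabla^2\psi(\nabla\psi,\nabla\psi)|\zeta|^2-\tau(\Delta^2\psi+2M)|\zeta|^2\\
&-2\tau\iint_{\R\times\partial\Omega}\partial_\nu\psi\,|\partial_\nu\zeta|^2 .
\end{align*}
The boundary term is nonnegative. Moreover $\Delta\psi\geq c>0$ on $F\cap\overline\Omega$, and
\[
\tau^2\iint\Delta\psi\,|\zeta|^2=-2\tau^2\operatorname{Re}\iint\overline\zeta\,\nabla\psi\cdot\nabla\zeta\leq\tau\|\nabla\zeta\|^2_{L^2}+\tau^3\|\zeta\nabla\psi\|^2_{L^2}.
\]
Hence, for large $\tau$,
\begin{equation}\label{carl}
\tau\|e^{\tau\Psi}z\|_{L^2}\leq C\|e^{\tau\Psi}Pz\|_{L^2}.
\end{equation}

Let $v$ solve \eqref{adj} and vanish for $x\notin F$. Take $\vartheta\in C_0^\infty(0,T)$ equal to $1$ near $t_0$. By elliptic regularity, the time mollifications of $\vartheta v$ take values in $H^2\cap H^1_0$, so \eqref{carl} holds for $z=\vartheta v$. Since $|Pv|\leq C|v|$, we get $\|e^{\tau\Psi}\vartheta v\|_{L^2}\leq\|e^{\tau\Psi}\vartheta'v\|_{L^2}$ for large $\tau$. Choose $M$ so large that $\Psi\leq\min_F\psi-2$ on $\supp\vartheta'\times F$. Letting $\tau\to\infty$ shows that $v=0$ for $t$ near $t_0$.
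\end{proof}

\section{Webs}\label{Sec3}

\begin{definition}
Let $0\leq\eta<\pi/8$. An \emph{$\eta$-web} in $\Omega$ consists of a nonempty finite set of \emph{nodes} in $\Omega$ and of finitely many nontrivial segments $[x,y]$, called \emph{threads}. Each thread is issued from a node $x$ and satisfies $[x,y)\subset\Omega$. We require two properties.
\begin{itemize}
\item[(W1)] Either $y$ is a node, and the thread is a \emph{bridge}; or $y\in\partial\Omega$ and $y-x$ makes an angle at most $\eta$ with $\nu(y)$, and the thread is a \emph{leg} with \emph{foot} $y$. Distinct legs have distinct feet.
\item[(W2)] For every node $x$ and every unit vector $\xi$, some thread $[x,y]$ issued from $x$ satisfies $(y-x)\cdot\xi>0$.
\end{itemize}
The web is \emph{flat} if $\eta=0$ and $\partial\Omega$ coincides with a hyperplane near each foot.
\end{definition}

\begin{lemma}\label{dual}
If $(\Omega,F)$ has no convex multiplier, there is a nonempty compact set $K\subset F\cap\overline\Omega$ with the following property:
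\begin{itemize}
\item[(N)] if $\psi$ is smooth, $\psi|_K$ has a local maximum at $x_0$, and $\nabla^2\psi(x_0)>0$, then $x_0\in\partial\Omega$ and $\partial_\nu\psi(x_0)\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the disjoint union of $(F\cap\overline\Omega)\times\mathbb S^{n-1}$ and $F\cap\partial\Omega$. For smooth real $\psi$, define $\mathcal L\psi\in C(\Sigma)$ by $\nabla^2\psi(x)(\xi,\xi)$ on the first piece and by $-\partial_\nu\psi(x)$ on the second. By assumption, the range of $\mathcal L$ misses the open cone of positive functions. The Hahn--Banach theorem gives a probability measure $m$ on $\Sigma$ with $\int\mathcal L\psi\,dm=0$ for all $\psi$. Let $K$ be the projection of $\supp m$ to $\overline\Omega$.

Suppose that $\psi$ and $x_0$ violate (N). Subtracting $|x-x_0|^4$, we may assume that the maximum is strict. Choose $r>0$ such that $\mathcal L\psi>0$ over $\overline B(x_0,r)$, and $c<\psi(x_0)$ such that $\psi<c$ on $K\cap\{r/2\leq|x-x_0|\leq r\}$. Let $G$ be smooth and convex, with $G=0$ on $(-\infty,c]$ and $G'>0$ on $(c,\infty)$. Let $\chi\in C_0^\infty(B(x_0,r))$ equal $1$ on $B(x_0,r/2)$.

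The function $\chi G(\psi)$ vanishes near $K\setminus B(x_0,r/2)$. Over $B(x_0,r/2)$ we have $\mathcal L(\chi G(\psi))\geq G'(\psi)\mathcal L\psi\geq0$, and the last inequality is strict over a neighbourhood of $x_0$. Thus $\int\mathcal L(\chi G(\psi))\,dm>0$, a contradiction.
\end{proof}

\begin{lemma}\label{web}
Let $K\subset\overline\Omega$ be nonempty and compact, and assume \textup{(N)}. For every $\eta\in(0,\pi/8)$ there is an $\eta$-web whose threads lie within distance $\eta$ of $K$.
\end{lemma}

\begin{proof}
Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. It is smooth near $\partial\Omega$, and $\nabla d=-\nu$ on $\partial\Omega$. For small $\delta>0$ put $\varrho(y):=\delta(1+|y|^2)$ and $h:=\delta^{3/2}$, and define
\begin{align*}
D&:=\{x:\ d(x)>h,\ |x-y|<\varrho(y)\text{ for some }y\in K\},\\
D'&:=\{x:\ d(x)\geq h,\ |x-y|\leq\varrho(y)\text{ for some }y\in K\}.
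\end{align*}
The set $D$ is open, and it is nonempty because $h\ll\delta$. The set $D'\supset D$ is compact. We claim that, for every $x\in D'$ and every unit vector $\xi$, at least one of the following holds:
\begin{itemize}
\item[($\alpha$)] there are points $x'\in D$ arbitrarily close to $x$ with $(x'-x)\cdot\xi>0$;
\item[($\beta$)] there is a direction $e$ with $e\cdot\xi>0$ such that the half-line $x+\R_+e$ first meets $\partial\Omega$ at a distance less than $2h$, making an angle less than $\eta$ with $\nu$.
\end{itemize}
Fix $y_0\in K$ with $|x-y_0|\leq\varrho(y_0)$.

\smallskip
\noindent\textit{1. Case $d(x)>h$.} Suppose that ($\alpha$) fails. Near $x$, the ball $B(y_0,\varrho(y_0))$ then lies in the half-space $\{x':(x'-x)\cdot\xi\leq0\}$, which forces $x=y_0+\varrho(y_0)\xi$. For $y\in K$ near $y_0$, the point $y+\varrho(y)\xi$ is close to $x$ and belongs to $\overline D$, so it lies in the same half-space. In other words, the strictly convex function $\xi\cdot y+\varrho(y)$ has a local maximum on $K$ at $y_0$. By (N), $y_0\in\partial\Omega$ and $\xi\cdot\nabla d(y_0)\leq|\nabla\varrho(y_0)|\leq C\delta$. Taylor's formula gives $d(x)\leq C\delta^2<h$, a contradiction.

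\smallskip
\noindent\textit{2. Case $d(x)=h$.} Put $\mathbf n:=\nabla d(x)$ and $\kappa:=\frac12\sin(\eta/2)$. If $\xi\cdot\mathbf n<2\kappa$, some direction $e$ within the angle $\eta/2$ of $-\mathbf n$ satisfies $e\cdot\xi>0$, and ($\beta$) holds for small $\delta$.

Assume $\xi\cdot\mathbf n\geq2\kappa$, and put $\zeta:=(x-y_0)/\varrho(y_0)$, so that $|\zeta|\leq1$. From
\[
0\leq d(y_0)\leq h-\varrho(y_0)\,\zeta\cdot\mathbf n+C\delta^2
\]
we get $\zeta\cdot\mathbf n\leq C\delta^{1/2}<\kappa$. The vector $e:=\mathbf n-\kappa\zeta$ satisfies $e\cdot\mathbf n>0$ and $e\cdot\xi>0$, and also $e\cdot\zeta<0$ if $|\zeta|=1$. Hence $x+se\in D$ for small $s>0$, and ($\alpha$) holds. The claim is proved.

\smallskip
For each $(x,\xi)$ choose either a point $x'$ as in ($\alpha$), with $|x'-x|<h/2$, or a direction $e$ as in ($\beta$). For all $(\tilde x,\tilde\xi)$ in a neighbourhood of $(x,\xi)$, the same choice gives a segment issued from $\tilde x$, ending at $x'$ or on $\partial\Omega$, whose direction has a positive scalar product with $\tilde\xi$. Cover $D'\times\mathbb S^{n-1}$ by finitely many such neighbourhoods. Take as nodes the corresponding points $x'$ and one more point of $D$, and as threads the corresponding segments issued from them. All nodes lie in $D'$, so (W2) holds. Since (W2) and the strict angle condition are open, a small change of the directions of the legs makes the feet distinct. All threads lie within distance $C\delta$ of $K$.
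\end{proof}

\begin{lemma}\label{flatten}
There is $C_0=C_0(n)$ with the following property. Given an $\eta$-web in $\Omega$ with $0<\eta<1/C_0$, there is a diffeomorphism $\Phi$ with $\|\Phi-\mathrm{id}\|_{C^1}\leq C_0\eta$ such that the same nodes and threads form a flat web in $\Phi(\Omega)$.
\end{lemma}

\begin{proof}
Choose coordinates in which a foot is the origin and $\Omega=\{x_n>g(x')\}$ near it, with $g(0)=0$ and $\nabla g(0)=0$. The hyperplane orthogonal to the leg at its foot is $\{x_n=l(x')\}$, with $|\nabla l|\leq\tan\eta$. Fix $\chi\in C_0^\infty(B_1;[0,1])$ equal to $1$ near $0$, and set
\[
\Phi(x):=x+\chi(x/r)\big(l(x')-g(x')\big)e_n\qquad\text{in }B_r .
\]
Do this at each foot, and let $\Phi=\mathrm{id}$ elsewhere. For small $r$ the balls are disjoint, each meets only its own leg and contains no node, and $\|\Phi-\mathrm{id}\|_{C^1}\leq C_0\eta$. Near the foot the new boundary is $\{x_n=l(x')\}$. In $B_r$ it lies in the cone $\{|x_n|\leq2|x'|\tan\eta\}$, while the leg lies in $\{|x'|\leq x_n\tan\eta\}$. These cones meet only at the foot, so the rest of the leg lies in $\Phi(\Omega)$.
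\end{proof}

\section{Confined states}\label{Sec4}

\begin{theorem}\label{confine}
Suppose that $\Omega$ contains a flat web, and let $F$ be a compact neighbourhood of the union of its threads. Then $(\Omega,F)$ has a confined state.
\end{theorem}

The proof takes five steps. Constants denoted by $C$ depend only on the web and on the fixed choices made in Steps 1 and 3.

\medskip
\noindent\textbf{Step 1.} \textit{Tubes and norms.}

By (W2) and compactness, there is $c\in(0,1)$ such that, for each node and each unit vector $\xi$, some thread issued from that node has a unit direction $e$ with $e\cdot\xi>c$. Let $B$ be the union of the open balls of a small radius $\rho$ centred at the nodes. Put $r_0:=\rho\sqrt{1-c^2}$, and fix $r_*\in(r_0,\rho)$ and $\ell\in(0,c\rho/3)$ with $r_*^2+9\ell^2<\rho^2$.

Number the threads $0,\dots,J-1$. To each of them attach orthonormal coordinates $(s,y)\in\R\times\R^{n-1}$ in which it is $\{|s|\leq L,\ y=0\}$ if it is a bridge, and $\{-L\leq s\leq0,\ y=0\}$ if it is a leg. Define
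\[
Z:=\{|s|\leq L,\ |y|\leq r_*\},\qquad Y(r):=\{|s|\leq L-2\ell,\ |y|\leq r\}.
\]
We call $Z$ a \emph{tube} and $Z\cap\{|s|\geq L-3\ell\}$ its \emph{caps}, and we add an index $j$ when needed. For a leg, only the half $s\leq0$ of these sets is regarded as a subset of $\overline\Omega$; the other half is an auxiliary mirror copy.

For small $\rho$, the closed balls are disjoint and lie in $\Omega\cap F$. The tubes lie in $\overline\Omega\cap F$ and meet $\partial\Omega$ only along the flat discs $\{s=0\}$ of the legs. By the choice of $r_0$, $r_*$ and $\ell$,
\begin{equation}\label{cover}
\text{the caps lie in $B$, and the interiors of the sets $Y_j(r_0)$ cover $\partial B$.}
\end{equation}

A function $f\in C^\infty(\R\times\overline\Omega)$ is \emph{admissible} if it is $2\pi$-periodic in $t$ and $f(-t,x)=\overline{f(t,x)}$. It is \emph{odd} if its normal derivatives of even order, including order zero, vanish on $\partial\Omega$. It is \emph{even} if those of odd order vanish. On the tube of a leg, an odd or even function extends smoothly to the mirror half, with the corresponding parity in $s$.

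For $\mu\geq1$ put
\[
\|f\|_\mu:=\sum_{k\geq0}\frac{\|D^kf\|_{L^\infty}}{\mu^k(k!)^2},
\]
where $D^kf$ is the $k$-th differential in $(t,x)$, measured as a multilinear form. These norms decrease in $\mu$ and are unchanged by the reflection above. By Leibniz's formula, $\|fg\|_\mu\leq\|f\|_\mu\|g\|_\mu$. If $1\leq\Lambda\leq\mu\leq3\Lambda$ and $\mu'=\mu e^{1/\Lambda}$, then for derivatives in unit directions
\begin{equation}\label{der}
\|\partial f\|_{\mu'}\leq C\Lambda^3\|f\|_\mu,\qquad\|\partial^2f\|_{\mu'}\leq C\Lambda^6\|f\|_\mu .
\end{equation}
Indeed, $\mu(k+1)^2e^{-k/\Lambda}\leq C\Lambda^3$ and $\mu^2(k+1)^2(k+2)^2e^{-k/\Lambda}\leq C\Lambda^6$ for all $k$. On a tube, the primitive $\mathcal If:=\int_0^sf\,ds'$ satisfies
$\|D^k\mathcal If\|_{L^\infty}\leq L\|D^kf\|_{L^\infty}+k\|D^{k-1}f\|_{L^\infty}$, so that
\begin{equation}\label{int}
\|\mathcal If\|_\mu\leq(L+1)\|f\|_\mu .
\end{equation}

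All cut-offs below are convolutions of indicator functions with dilates of one nonnegative, even, compactly supported kernel of Gevrey order $3/2$. A fixed cut-off and each of its derivatives have finite norm $\|\cdot\|_1$. A cut-off with transition width $1/\Lambda$ satisfies $\|\cdot\|_\Lambda\leq C$.

\medskip
\noindent\textbf{Step 2.} \textit{Reduction of the error along one thread.}

\begin{lemma}\label{step}
Let $\Lambda$ be a sufficiently large integer, $\Lambda':=\Lambda^{18}$, $0<\epsilon\leq1$ and $r_0\leq r\leq r_*-2/\Lambda$. Fix a tube $Z$. Let $u,V,f$ be admissible, with $u,f$ odd, $V$ real and even, and $f$ supported in $\R\times Y(r)$. Assume that
\[
\|u\|_\Lambda\leq\Lambda,\qquad\|V\|_\Lambda\leq\Lambda,\qquad\|f\|_\Lambda\leq\epsilon^2 .
\]
Then there are admissible functions $z,Q,f',g'$ supported in $\R\times Z$, with $z,f'$ odd and $Q$ real and even, such that
\begin{equation}\label{stepeq}
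(P+V)z+Q(u+z)+f=f'+g'.
\end{equation}
Moreover $f'$ is supported in $Y(r+1/\Lambda)$, $g'$ is supported in the caps, and
\begin{equation}\label{stepest}
\|z\|_{\Lambda'}+\|Q\|_{\Lambda'}+\|g'\|_{\Lambda'}\leq\Lambda'\epsilon,\qquad\|f'\|_{\Lambda'}\leq e^{-\Lambda}.
\end{equation}
\end{lemma}

\begin{proof}
We work on $\R\times Z$, after reflection in the case of a leg. Put $N:=\Lambda^8$.

\smallskip
\noindent\textit{(a) Profiles.} A \emph{profile} is a finite sum
\[
\phi=\sum_{(a,b)\in\mathbb Z^2}\phi_{ab}(t,x)\,e^{i(a\theta-b\sigma)} .
\]
Its degree is the largest $|a|$ or $|b|$ that occurs. We set $\|\phi\|_\mu:=\sum\|\phi_{ab}\|_\mu$, $\langle\phi\rangle:=\phi_{00}$ and $\phi^\circ:=\phi-\langle\phi\rangle$. Let $[\phi]$ be the function obtained by substituting $\theta=Ns$ and $\sigma=N^2t$. Then
\[
P[\phi]=[(\mathcal P+P)\phi],\qquad(\mathcal P\phi)_{ab}:=\big(N^2(b-a^2)+2iaN\partial_s\big)\phi_{ab},
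\]
where $P$ acts on profiles coefficient by coefficient. If $\langle\phi\rangle=0$, define profiles $\mathcal G\phi$ and $\mathcal R\phi$ of mean zero by
\begin{align*}
(\mathcal G\phi)_{ab}&:=\frac{\phi_{ab}}{N^2(b-a^2)},&(\mathcal R\phi)_{ab}&:=\frac{2ia\,\partial_s\phi_{ab}}{N(b-a^2)}&&\text{if }b\neq a^2,\\
(\mathcal G\phi)_{ab}&:=\frac{\mathcal I\phi_{ab}}{2iaN},&(\mathcal R\phi)_{ab}&:=0&&\text{if }b=a^2\neq0 .
\end{align*}
Then $\mathcal P\mathcal G\phi=\phi+\mathcal R\phi$. Put $\mu_j:=\Lambda e^{j/\Lambda}$ for $0\leq j\leq\Lambda$. By \eqref{der} and \eqref{int}, if $\phi$ has degree at most $\Lambda$ and $j<\Lambda$, then
\begin{equation}\label{GR}
\|\mathcal G\phi\|_{\mu_j}\leq C\Lambda^{-8}\|\phi\|_{\mu_j},\qquad
\|\mathcal R\phi\|_{\mu_{j+1}}+\|(P+V)\mathcal G\phi\|_{\mu_{j+1}}\leq C\Lambda^{-2}\|\phi\|_{\mu_j}.
\end{equation}

\smallskip
\noindent\textit{(b) The ansatz.} Let $\chi(y)$ equal $1$ for $|y|\leq r$ and $0$ for $|y|\geq r+1/\Lambda$, with $\|\chi\|_\Lambda\leq C$. For a function $h(t,x)$ supported in $\supp f$, set
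\[
\beta:=\chi(y)\sin\theta\,e^{-i\sigma},\qquad q(h):=2\sin\theta\,\big(he^{i\sigma}+\overline he^{-i\sigma}\big).
\]
The profile $q(h)$ is real and has mean zero. Moreover
\[
\mathcal P\beta=0,\qquad\langle q(h)\beta\rangle=h,\qquad\|q(h)\|_\mu\leq4\|h\|_\mu .
\]
Given a pair $X=(\phi,h)$ with $\langle\phi\rangle=0$, put
\[
z^\sharp:=\epsilon[\beta+\mathcal G\phi],\qquad Q:=\epsilon[q(h)],
\]
and define $\mathcal TX=(\phi^+,h^+)$ by
\begin{align*}
\phi^+&:=-\mathcal R\phi-(P+V)(\beta+\mathcal G\phi)-q(h)u-\epsilon\big(q(h)(\beta+\mathcal G\phi)\big)^\circ,\\
h^+&:=-\epsilon^{-2}f-\langle q(h)\,\mathcal G\phi\rangle .
\end{align*}
Separating the mean from the oscillating part, we find
\begin{equation}\label{E}
E:=(P+V)z^\sharp+Q(u+z^\sharp)+f=\big[\epsilon(\phi-\phi^+)+\epsilon^2(h-h^+)\big].
\end{equation}

Let $X_j=(\phi_j,h_j):=\mathcal T^j(0,0)$. By induction, $\phi_j$ has mean zero, has degree at most $j$, and is supported in $\{|y|\leq r+1/\Lambda\}$, while $h_j$ is supported in $\supp f$.

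The operators $P$, $\mathcal G$ and $\mathcal R$ commute with the two symmetries
\[
\phi\mapsto\overline{\phi(-t,s,y,\theta,-\sigma)},\qquad\phi\mapsto\phi(t,-s,y,-\theta,\sigma).
\]
The profile $\beta$ is invariant under the first and odd under the second. It follows that all $\phi_j$, $h_j$ and $q(h_j)$ are invariant under the first symmetry. In the case of a leg, $\phi_j$ and $h_j$ are odd under the second, and $q(h_j)$ is even. All coefficients are $2\pi$-periodic in $t$.

\smallskip
\noindent\textit{(c) An approximate fixed point.} Set $|X|_j:=\|\phi\|_{\mu_j}+\Lambda^2\|h\|_{\mu_j}$. Let $X,\tilde X$ have degree at most $\Lambda$ and satisfy $|X|_j,|\tilde X|_j\leq\Lambda^7$, where $j<\Lambda$. Then $\|h\|_{\mu_j}\leq\Lambda^5$ and $\|\mathcal G\phi\|_{\mu_j}\leq C\Lambda^{-1}$, and likewise for $\tilde X$. By \eqref{GR} and the product rule for the norms,
\begin{align*}
\|\phi^+-\tilde\phi^+\|_{\mu_{j+1}}&\leq C\Lambda^{-2}\|\phi-\tilde\phi\|_{\mu_j}+C\Lambda\|h-\tilde h\|_{\mu_j},\\
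\|h^+-\tilde h^+\|_{\mu_{j+1}}&\leq C\Lambda^{-3}\|\phi-\tilde\phi\|_{\mu_j}+C\Lambda^{-1}\|h-\tilde h\|_{\mu_j}.
\end{align*}
Thus $|\mathcal TX-\mathcal T\tilde X|_{j+1}\leq C\Lambda^{-1}|X-\tilde X|_j$. Since $X_1=(-(P+V)\beta,-\epsilon^{-2}f)$, we also have $|X_1|_1\leq C\Lambda^6$. For large $\Lambda$, induction on $j<\Lambda$ gives
\[
|X_{j+1}-X_j|_{j+1}\leq C\Lambda^6(C/\Lambda)^j,\qquad|X_{j+1}|_{j+1}\leq2C\Lambda^6\leq\Lambda^7 .
\]
We choose $X:=X_{\Lambda-1}$. Then $|X-\mathcal TX|_\Lambda\leq e^{-2\Lambda}$.

If $|a|,|b|\leq\Lambda$, the frequency of $e^{i(aNs-bN^2t)}$ has length at most $2\Lambda^{17}\leq\Lambda'$. Therefore $\|[\phi]\|_{\Lambda'}\leq3\|\phi\|_{\mu_\Lambda}$ for profiles of degree at most $\Lambda$. Using also $\partial_s[\phi]=[N\partial_\theta\phi+\partial_s\phi]$ and \eqref{der}, we obtain
\[
\|z^\sharp\|_{\Lambda'}+\|\partial_sz^\sharp\|_{\Lambda'}+\|Q\|_{\Lambda'}\leq C\Lambda^9\epsilon,\qquad\|E\|_{\Lambda'}\leq3\epsilon e^{-2\Lambda}.
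\]

\smallskip
\noindent\textit{(d) Truncation in the caps.} Take fixed even cut-offs $\kappa(s)$ and $\tilde\kappa(s)$. The first equals $1$ for $|s|\leq L-3\ell$ and $0$ for $|s|\geq L-2\ell$. The second equals $1$ for $|s|\leq L-2\ell$ and $0$ for $|s|\geq L-\ell$. Set
\[
z:=\tilde\kappa z^\sharp,\qquad f':=\kappa E,\qquad g':=(\tilde\kappa-\kappa)E+2\tilde\kappa'\partial_sz^\sharp+\tilde\kappa''z^\sharp .
\]
Since $\tilde\kappa f=f$ and $\tilde\kappa Q=Q$, equation \eqref{stepeq} follows from \eqref{E}, and \eqref{stepest} follows from (c). All four functions are compactly supported in the interior of $Z$, and they are $2\pi$-periodic in $t$ because $N$ is an integer. We restrict them to $s\leq0$ in the case of a leg and extend them by zero to $\overline\Omega$. The supports, parities and admissibility follow from (b).
\end{proof}

\medskip
\noindent\textbf{Step 3.} \textit{The first approximation.}

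Let $A_0\subset B$ be the union of the caps. By \eqref{cover}, there is a compact set $A\subset B$, containing $A_0$ in its interior, such that $B\setminus A$ is covered by the interiors of the sets $Y_j(r_0)$. Fix cut-offs $\zeta_1,\zeta_2\in C_0^\infty(B;[0,1])$ with $\zeta_1=1$ near $A$ and $\zeta_2=1$ near $\supp\zeta_1$. For a large integer $\tau$ put
\[
u^0:=\zeta_2\,e^{\tau(\zeta_1-1)},\qquad V^0:=-\tau\Delta\zeta_1-\tau^2|\nabla\zeta_1|^2,\qquad\Lambda_0:=\tau^3 .
\]
Then $u^0=1$ on $A$ and $(P+V^0)u^0=e^{-\tau}\Delta\zeta_2$. A fixed partition of unity, made of products of cut-offs, gives
\[
(P+V^0)u^0=\sum_{j=0}^{J-1}f_j,\qquad\supp f_j\subset\R\times(Y_j(r_0)\cap B),\qquad\|f_j\|_{\Lambda_0}\leq Ce^{-\tau}.
\]
Since $\|\zeta_1\|_{\Lambda_0}\leq1+C/\Lambda_0$, we have
\[
\|u^0\|_{\Lambda_0}\leq Ce^{-\tau}\exp\big(\tau\|\zeta_1\|_{\Lambda_0}\big)\leq C\leq\Lambda_0,\qquad\|V^0\|_{\Lambda_0}\leq C\tau^2\leq\Lambda_0 .
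\]
These functions are real, independent of $t$, and zero near $\partial\Omega$. Hence they are admissible, and both odd and even.

\medskip
\noindent\textbf{Step 4.} \textit{Iteration.}

Set
\[
\Lambda_{k+1}:=\Lambda_k^{18},\qquad\gamma:=18^{-J-1},\qquad\epsilon_k:=\exp(-\Lambda_k^\gamma),\qquad r_{k+1}:=r_k+1/\Lambda_k .
\]
For large $\tau$ we have $r_k\leq r_*-2/\Lambda_k$ for all $k$. Before stage $k\geq0$ we have an identity
\[
(P+V^k)u^k=\sum_jf_j+g^k,\qquad\|u^k\|_{\Lambda_k},\ \|V^k\|_{\Lambda_k}\leq\Lambda_k,
\]
where $f_j$ is supported in $Y_j(r_k)$, $g^k$ is supported in $A_0$, and $g^0=0$. At stage $k$ we apply Lemma \ref{step} to the thread $j\equiv k\pmod J$, with parameters $\Lambda_k,\epsilon_k,r_k$. We put
\[
u^{k+1}:=u^k+z,\qquad V^{k+1}:=V^k+Q,\qquad g^{k+1}:=g^k+g',
\]
and we replace $f_j$ by $f'$, leaving the other errors unchanged. The identity persists by \eqref{stepeq}, and the bounds persist because $\Lambda_k+\Lambda_{k+1}\epsilon_k\leq\Lambda_{k+1}$.

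We must check that $\|f_j\|_{\Lambda_k}\leq\epsilon_k^2$. If $k<J$, then $f_j$ comes from Step 3, and the bound holds because $\Lambda_k^\gamma\leq\tau^{1/108}$. If $k\geq J$, then $f_j$ was produced at stage $k-J$, so
\[
\|f_j\|_{\Lambda_k}\leq\exp(-\Lambda_{k-J})=\exp(-\Lambda_k^{18\gamma})\leq\epsilon_k^2 .
\]

The $C^m$ norms of the increments are at most $C_m\Lambda_{k+1}^{m+1}\epsilon_k$. For each $m$ the sum of these numbers is finite, and it tends to $0$ as $\tau\to\infty$. The errors $f_j$ tend to zero uniformly as $k\to\infty$. In the limit we obtain admissible functions $u^\infty,V^\infty,g$, supported in $\R\times F$, with $V^\infty$ real, $u^\infty=0$ on $\partial\Omega$, and
\[
(P+V^\infty)u^\infty=g,\qquad\supp g\subset\R\times A_0 .
\]
Moreover $\|u^\infty-1\|_{C^1(\R\times A)}\to0$ as $\tau\to\infty$.

\medskip
\noindent\textbf{Step 5.} \textit{Removal of the error near the nodes.}

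Fix $\chi_0\in C_0^\infty(\operatorname{int}A)$ equal to $1$ on a neighbourhood $A_1$ of $A_0$. For large $\tau$, $u^\infty$ does not vanish on $A$. Let
\[
W:=2\chi_0\operatorname{Im}(\nabla u^\infty/u^\infty),
\]
and let $p$ be the real solution of
\begin{equation}\label{transport}
p_t+W\cdot\nabla p=-\operatorname{Im}(g/u^\infty),\qquad p(0,\cdot)=0 .
\end{equation}
By admissibility, $W$ and the right-hand side are odd and $2\pi$-periodic in $t$. By uniqueness, $p$ is even in $t$. Hence $p(\pi,\cdot)=p(-\pi,\cdot)$, and uniqueness again shows that $p$ is $2\pi$-periodic. For $|t|\leq\pi$, and thus for all $t$, the support of $p(t,\cdot)$ lies within distance $\pi\|W\|_{L^\infty}$ of $A_0$. It is therefore contained in $A_1$ when $\tau$ is large.

Put $u:=e^pu^\infty$. Then $(P+V^\infty)u=\Xi u$, where
\[
\Xi:=\frac g{u^\infty}+ip_t+\Delta p+|\nabla p|^2+2\nabla p\cdot\frac{\nabla u^\infty}{u^\infty}
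\]
is smooth, periodic and supported in $\R\times A_1$. By \eqref{transport}, $\Xi$ is real. The pair $(u,V^\infty-\Xi)$ is a confined state, and Theorem \ref{confine} is proved. \qed

\begin{proof}[Proof of Theorem \ref{main}]
By compactness, a convex multiplier for $(\Omega,F)$ is also one for every $\varepsilon$-perturbation when $\varepsilon$ is small. So (i)$\Rightarrow$(ii) follows from Proposition \ref{carleman}. The implication (ii)$\Rightarrow$(iii) is clear.

Suppose that (i) fails, and let $\varepsilon>0$. By Lemmas \ref{dual}, \ref{web} and \ref{flatten}, with $\eta$ small, there is an $\varepsilon$-perturbation $(\Phi(\Omega),F_\varepsilon)$ such that $\Phi(\Omega)$ contains a flat web whose threads lie in the interior of $F_\varepsilon$. Theorem \ref{confine} gives a confined state, so (iii) fails.
\end{proof}

\section{Non-trapping obstacles}\label{Sec5}

\subsection{Rays}
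A \emph{billiard curve} is a Lipschitz curve $x(s)\in\overline\Omega$ such that $|\dot x|=1$ almost everywhere and $\ddot x=-\nu(x)\,m$, where $m$ is a nonnegative Radon measure carried by $\{s:x(s)\in\partial\Omega\}$. Every generalized ray parametrized by arclength is a billiard curve: transversal reflections give atoms of $m$, and gliding gives a density. For every smooth function $\psi$,
\begin{equation}\label{virial}
(\psi\circ x)''=\nabla^2\psi(\dot x,\dot x)\,ds-\partial_\nu\psi(x)\,m .
\end{equation}

\begin{lemma}\label{limit}
Let $\Phi_k$ be diffeomorphisms with $\|\Phi_k-\mathrm{id}\|_{C^1}\to0$. If every $\Phi_k(\Theta)$ is trapping, there is a billiard curve $x:\R\to\overline\Omega\cap\overline{B_R}$.
\end{lemma}

\begin{proof}
A ray which leaves a ball containing the obstacle never returns. After a time translation, we therefore have billiard curves $x_k:[-k,\infty)\to\overline{B_R}$ outside $\Phi_k(\Theta)$, with measures $m_k$. Apply \eqref{virial} to a smooth function equal to the signed distance $d$ near $\partial\Omega$. For large $k$ this gives $m_k(I)\leq C(1+|I|)$ on every bounded interval $I$, so the velocities $\dot x_k$ are locally bounded in $BV$.

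Along a subsequence, $x_k\to x$ locally uniformly, $\dot x_k\to\dot x$ almost everywhere, and $m_k\rightharpoonup m$. The boundaries and their normals converge uniformly. Hence $m$ is carried by the contact set of $x$, and $\ddot x=-\nu(x)\,m$.
\end{proof}

\subsection{Dimension two}

\begin{proof}[Proof of Theorem \ref{plane}]
A double normal, travelled back and forth, is a trapped ray; any contacts with $\partial\Omega$ between its ends are tangential and do not deflect it. So (a)$\Rightarrow$(b).

If $\psi$ is a convex multiplier, \eqref{virial} gives $(\psi\circ x)''\geq c>0$ along billiard curves in $\overline{B_R}$. No such curve can be defined on $\R$. Lemma \ref{limit} with $\Phi_k=\mathrm{id}$ gives (c)$\Rightarrow$(a).

It remains to find a double normal when there is no convex multiplier. If $\Theta$ is disconnected, a shortest segment joining two different components will do. We may thus assume that $\partial\Omega$ is a Jordan curve. A \emph{chord} is an open segment in $\Omega$ with endpoints on $\partial\Omega$. It cuts $\Omega$ into an unbounded part and a bounded part, its \emph{pocket}.

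Fix a small $\eta>0$. Lemmas \ref{dual} and \ref{web} give an $\eta$-web. Let $\Gamma$ be a connected component of the union of its threads with the feet removed. Call a chord \emph{closing} if its pocket contains $\Gamma$. We shall use the following fact.
\begin{itemize}
\item[(S)] Let $S$ be either $\partial(\conv\Theta)$ or a segment with endpoints on $\partial\Omega$. If $\Gamma$ lies in a bounded component of $\Omega\setminus S$, then $S$ contains a closing chord.
\end{itemize}
Indeed, $S\cap\Omega$ is a disjoint union of chords, locally finite in $\Omega$. A path in $\Omega$ from $\Gamma$ to infinity meets finitely many of them. If none were closing, we could reroute the path along the outer side of each, between its first and last crossings, and avoid $S$.

\smallskip
\noindent\textit{(i) There is a shortest closing chord.} By (W2), every node is interior to the convex hull of the web, so the extreme points of this hull are feet. Thus $\Gamma$ lies in the interior of $\conv\Theta$, and (S) gives a closing chord. Take a sequence of closing chords with lengths tending to the infimum, converging to a closed segment $S\subset\overline\Omega$.

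We claim that $S\cap\Gamma=\emptyset$. Otherwise $S$ crosses a thread transversally, or it contains a node in its interior; the latter is the case if it overlaps a thread. By (W2), a node has threads on both sides of $S$. In either case all nearby segments would meet $\Gamma$, which is impossible.

A path in $\Omega$ from $\Gamma$ to infinity which avoided $S$ would avoid the approximating chords. So $\Gamma$ lies in a bounded component of $\Omega\setminus S$. By (S), the infimum is attained by some chord $(a,b)$.

\smallskip
\noindent\textit{(ii) This chord is almost orthogonal to $\partial\Omega$.} Let $\theta\in[0,\pi]$ be the angle of its pocket at $a$, and suppose that $|\theta-\pi/2|>\eta$. Move $a$ along $\partial\Omega$ to a nearby point $a'$, towards the pocket if $\theta<\pi/2$ and away from it if $\theta>\pi/2$. Then $|a'-b|<|a-b|$.

The segment $[a',b]$ misses $\Gamma$. To see this, note that $\overline\Gamma\cap[a,b]\subset\{a,b\}$, so only a leg with foot $a$ or $b$ could meet it. A leg with foot $b$ leaves $b$ in a direction different from that of $a-b$, hence from that of $a'-b$. A leg with foot $a$ lies in the pocket, which forces $\theta>\pi/2-\eta$ and so $\theta>\pi/2+\eta$. In that case the leg and $a'$ are on opposite sides of the line $ab$.

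The boundary of the pocket has winding number $\pm1$ around a node of $\Gamma$. The same is true of the nearby closed curve formed by $[a',b]$ and the corresponding arc of $\partial\Omega$. Hence $\Gamma$ lies in a bounded component of $\Omega\setminus[a',b]$, and (S) gives a shorter closing chord, a contradiction. The same argument applies at $b$.

\smallskip
\noindent\textit{(iii) Conclusion.} For each small $\eta$ we have found a chord which makes an angle at most $\eta$ with the normal line at both ends. The normals at its ends are almost opposite, so its length is bounded below. As $\eta\to0$, a subsequence of these chords converges to a double normal.
\end{proof}

\subsection{Dimension three and higher}

\begin{proof}[Proof of Theorem \ref{space}]
Write $x=(y,z)\in\R^{n-1}\times\R$. Choose unit vectors $q_1,q_2,q_3$ in a two-dimensional subspace of $\R^{n-1}$, forming an acute triangle with three different side lengths. Then $\sum c_jq_j=0$ for some $c_j>0$, and no two of the $q_j$ are opposite.

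\smallskip
\noindent\textit{(i) A model obstacle.} Let $a,b\in C^\infty(\R^{n-1})$ be as follows. The function $a\geq0$ vanishes exactly at the points $q_j$, and $a=1$ for $|y|\geq2$. The function $b\geq-2$ equals $|y|^2-1$ for $|y|\leq3/2$, and $b=-2$ for $|y|\geq2$. Put
\[
H(y,z):=z^3+a(y)z-b(y).
\]
The set $\{H=0\}$ is the graph of a continuous function $f(y)\geq-2^{1/3}$, and $f=-1$ for $|y|\geq2$. We have $\partial_zH>0$ except at the points $p_j:=(q_j,0)$, where $H=0$ and $\nabla H=-2p_j$. So this graph is a smooth hypersurface, and it is vertical only at $p_1,p_2,p_3$.

Let $D\subset\{z\leq-1\}$ be a smooth compact convex body containing $\{|y|\leq3\}\times[-3,-1]$. Let $\Theta_0$ be obtained from $D$ by replacing its flat top over $\{|y|\leq2\}$ with the graph of $f$. Its boundary is smooth and connected, so its exterior $\Omega_0$ is connected. The tripod $F:=\bigcup_j[0,p_j]$ lies in $\overline{\Omega_0}$, and $\nu(p_j)=p_j$.

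\smallskip
\noindent\textit{(ii) The pair $(\Omega_0,F)$ has no convex multiplier.} If $\psi$ were one, then $s\mapsto\psi(sp_j)$ would be convex on $[0,1]$, with negative derivative at $s=1$. Hence $\nabla\psi(0)\cdot p_j<0$ for each $j$, contradicting $\sum c_jp_j=0$.

\smallskip
\noindent\textit{(iii) There is no bounded billiard curve $x:\R\to\overline{\Omega_0}$.} Let $\psi_0$ be a mollification, at a small scale, of the distance to the disc $\{|y|\leq5/2\}\times\{-2\}$. This function is convex. It equals $z+2$ near the modified part of the boundary, and the disc is interior to $D$. Therefore $\partial_\nu\psi_0\leq0$ on $\partial\Omega_0$, with equality only at the points $p_j$.

Along a bounded billiard curve, $\psi_0\circ x$ is convex by \eqref{virial}, hence constant. So $m$ is carried by the times at which $x\in\{p_1,p_2,p_3\}$, and the curve is a broken line with vertices among these points. It has unit speed, and its velocity jumps along $p_j$ at $p_j$. It therefore obeys the law of reflection in the unit circle, so consecutive sides have equal length. Since the triangle has three different side lengths, the curve must retrace the same side. That side is then a diameter, which is impossible.

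\smallskip
\noindent\textit{(iv) Conclusion.} By (iii) and Lemma \ref{limit}, $\Phi(\Theta_0)$ is non-trapping whenever $\|\Phi-\mathrm{id}\|_{C^1}\leq\varepsilon$ and $\varepsilon$ is small. The points $\frac54p_j$ are interior to $\Theta_0$, so $F_\varepsilon\subset\conv\Phi(\Theta_0)$ for small $\varepsilon$. By (ii) and Theorem \ref{main}, one of the pairs $(\Phi(\Omega_0),F_\varepsilon)$ has a confined state. We take $\Theta:=\Phi(\Theta_0)$.
\end{proof}

\subsection{Applications to control}

\begin{proof}[Proof of Corollary \ref{control}]
The statement is \cite[Theorem 1.5]{CRZ}, where it is proved for $n\in\{2,3\}$ under the additional hypothesis \textup{(UCP$_w$)}. Theorem \ref{plane} provides this hypothesis.
\end{proof}

By Proposition \ref{carleman}, the same conclusion holds in dimension three for every non-trapping obstacle with a convex multiplier.

\begin{proof}[Proof of Corollary \ref{loss}]
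We have $\varphi u=0$. In case (1), it follows that $\int_\Omega z\overline u\,dx$ is independent of $t$, whatever the control. In case (2), the linearized equation is
\[
Pz+(U+2\lambda|u|^2)z+\lambda u^2\overline z=\varphi h,
\]
and it gives
\[
\frac d{dt}\int_\Omega z\overline u\,dx=2i\lambda\int_\Omega|u|^2\operatorname{Re}(z\overline u)\,dx .
\]
So $\operatorname{Re}\int_\Omega z\overline u\,dx$ is conserved. In both cases the states reachable from $0$ lie in a proper closed real subspace of $L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
Since $H^2_D$ is an algebra contained in $L^\infty$, the implicit function theorem applied to Duhamel's formula shows that $\alpha\mapsto w_\alpha$ is real analytic. Hence so is the propagator $S_\alpha(t)$ of \eqref{adj}, with the potentials generated by $w_\alpha$, on the real Hilbert space $L^2(\Omega)$. Write
\[
\Gamma_\alpha:=\int_0^TS_\alpha^*\varphi^2S_\alpha\,dt=\int_0^TS_\alpha^*S_\alpha\,dt-\int_0^TS_\alpha^*(1-\varphi^2)S_\alpha\,dt .
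\]
The first operator on the right is coercive. We show that the second is compact.

For $\chi\in C_0^\infty(\R^n)$, the local smoothing estimate \cite[Proposition 2.7]{BGT} for the Dirichlet group reads
\[
\|\chi e^{it\Delta}v_0\|_{L^2(0,T;H^{1/2})}\leq C\|v_0\|_{L^2}.
\]
It extends to $S_\alpha$ by Duhamel's formula, since the potentials are bounded. Also $\partial_t(\chi S_\alpha v_0)$ is bounded in $L^\infty(0,T;H^{-2})$. By the Aubin--Lions lemma, $v_0\mapsto\chi S_\alpha v_0$ is compact from $L^2(\Omega)$ to $L^2((0,T)\times\Omega)$.

Thus $\Gamma_\alpha$ is an analytic family of Fredholm operators of index zero. It is injective at $\alpha=0$, by unique continuation for the free equation \cite[Lemma 3.4]{CRZ}. By the analytic Fredholm theorem, it is invertible outside a discrete subset of $I$. Injectivity of $\Gamma_\alpha$ implies \textup{(UCP$_{w_\alpha}$)}.
\end{proof}

\section{Concluding remarks and open problems}\label{Sec6}

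\subsection{Scope of the results}
Outside an obstacle, non-trapping suffices for the observability of the free equation \cite{CRZ}. Once arbitrary time-dependent potentials are allowed, the relevant condition is the existence of a convex multiplier. The two conditions coincide in the plane and differ in all higher dimensions. In particular, for $n\geq3$ no argument which uses only the size or the $C^\infty$ regularity of the potentials can prove \textup{(UCP$_w$)} for all non-trapping obstacles. Theorem \ref{main} also applies to a bounded domain observed from an open set $\omega$, with $F=\overline\Omega\setminus\omega$.

\subsection{Open problems}\

\smallskip
\noindent\textbf{(A) Potentials generated by the cubic equation.} For $n=3$, can the exceptional set in Proposition \ref{generic} be nonempty? By Proposition \ref{carleman} this requires an obstacle without a convex multiplier.

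\smallskip
\noindent\textbf{(B) Borderline geometries.} Theorem \ref{main} identifies the interior of the set of geometries with property \textup{(UC)}. It does not assert that every geometry without a convex multiplier fails \textup{(UC)}, and weakly convex weights can be enough \cite{MOR}. An exact description would require a version of Theorem \ref{confine} for curved boundaries.

\smallskip
\noindent\textbf{(C) Regularity in time.} By \cite{FLL}, the potential in Theorem \ref{space} cannot be of Gevrey class $2$ in time. We have not tried to find the best regularity that is possible outside a non-trapping obstacle.

\end{document}
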